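\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{conj}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\Path}{\mathrm{Path}}

\title{A GLUING FORMULA FOR GAMMA-POLYNOMIALS OF GRAPH-ASSOCIAHEDRA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Aisbett's theorem that tree shifts lower the $\gamma$-polynomial of a graph-associahedron, and hence of the conjecture of Postnikov, Reiner and Williams that it settled. By counting lattice paths we find a closed formula for the $\gamma$-polynomial of two graphs glued at a vertex. The inequality then follows by reversing the first few blocks of an ordered partition. The shifted part of the graph need not be a tree, and the same formula handles flossing moves.
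\end{abstract}

\maketitle

\section{Introduction}

Every connected graph $G$ determines a simple polytope $P_G$, its \emph{graph-associahedron} (see \cite{cd} and \cite{po}), whose face numbers are recorded by a polynomial $\gamma(G)$. We compare polynomials coefficientwise. Postnikov, Reiner and Williams predicted that $\gamma(T)$ grows as a tree $T$ becomes more branched.

\begin{conj}\label{conj}
\cite[Conjecture 14.1]{prw}. The isomorphism classes of $n$-vertex trees can be partially ordered so that the path $\Path_n$ is the only minimal element, the star $K_{1,n-1}$ is the only maximal element, and $T'\le T$ implies $\gamma(T')\le\gamma(T)$.
\end{conj}

Buchstaber and Volodin \cite{bv} proved the resulting bounds $\gamma(\Path_n)\le\gamma(T)\le\gamma(K_{1,n-1})$. Aisbett \cite{ai} proved the conjecture by showing that operations called tree shifts lower $\gamma(G)$, and showed the same for the flossing moves of Babson and Reiner \cite{br}. Those proofs pass through the larger class of flag nestohedra and use the interpolation, shaving and monotonicity theorems of Volodin \cite{vol}. For each kind of move, two sequences of shavings are compared by an induction with several cases.

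We replace this machinery with one identity. If $G$ consists of two graphs $X$ and $Y$ glued at a vertex $x$, then
\[
\gamma(G)=\sum_{r\ge0}t^r\,\Gamma_r(X,x)\,\Gamma_r(Y,x),
\]
where $\Gamma_r(X,x)$ is a sum of $\gamma$-polynomials of faces of $P_X$. Both kinds of move keep $X$ and $Y$ and only change the vertex of $X$ at which $Y$ is attached. So $Y$ drops out, and it remains to compare two vertices of a single graph, which needs no induction. We assume only the face poset of $P_G$ and the Dehn--Sommerville relations. In particular we include a proof of Volodin's theorem that $\gamma(G)\ge0$, since the same lattice path count gives it.

The case of the identity in which $Y$ is a single edge is the leaf recursion of \cite[Section 5]{bv}. Our counting lemma has the shape of Stanley's locality formula for subdivisions \cite[Theorem 3.2]{st}, in the $\gamma$-form due to Athanasiadis \cite[Section 5]{ath}. Shuffles at the branch vertex of a tree with a single branch point appear in \cite[Section 12]{prw}. On trees, a tree shift is the inverse of Csikv\'ari's generalized tree shift \cite{cs1}, and in \cite{cs2} he derives monotonicity for other graph polynomials from bilinear gluing formulas.

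Section 2 describes the faces of graph-associahedra. Section 3 proves the gluing formula and nonnegativity. Section 4 treats tree shifts in Theorem \ref{shift} and deduces Conjecture \ref{conj} in Theorem \ref{order}. Section 5 treats flossing moves in Theorem \ref{floss}.

\section{Tubings and graph-associahedra}

Let $G$ be a connected finite simple graph with vertex set $V$. A nonempty set $I\subseteq V$ is \emph{connected} if the induced subgraph $G[I]$ is connected. The polytope $P_G$ is the Minkowski sum of the simplices $\mathrm{conv}\{e_i : i\in I\}$ over all connected sets $I$. A \emph{tube} is a connected set other than $V$. Two sets are \emph{separated} if they are disjoint and no edge joins them. Two tubes are \emph{compatible} if they are nested or separated, and a \emph{tubing} is a set of pairwise compatible tubes.

\begin{thm}
\cite[Theorem 2.6]{cd}, \cite[Theorem 7.4]{po}. The polytope $P_G$ is simple of dimension $|V|-1$. Its facets correspond to the tubes and its nonempty faces to the tubings. The face of a tubing $N$ is the intersection of the facets of its members, and has codimension $|N|$.
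\end{thm}

For a simple $d$-dimensional polytope $P$, let $f(P)(t)=\sum_\sigma t^{\dim\sigma}$, summed over the nonempty faces $\sigma$ including $P$, and let $h(P)(t)=f(P)(t-1)$. By the Dehn--Sommerville relations there is a unique expansion
\[
h(P)(t)=\sum_{0\le i\le d/2}\gamma_i\,t^i(1+t)^{d-2i},
\]
and we put $\gamma(P)=\sum_i\gamma_it^i$ and $\gamma(G)=\gamma(P_G)$. All three polynomials are multiplicative on products of polytopes.

For a tube $I$, the \emph{contraction} $G/I$ is obtained from $G[V-I]$ by joining every two vertices that both have a neighbour in $I$. It is connected. The next lemma is standard, and we recall its proof.

\begin{lemma}\label{facet}
\cite[Theorem 2.9]{cd}. The facet of a tube $I$ is combinatorially equivalent to $P_{G[I]}\times P_{G/I}$.
\end{lemma}

\begin{proof}
A tube $J\ne I$ compatible with $I$ is either a tube of $G[I]$ or is \emph{outer}, meaning that it contains $I$ or is separated from $I$. Every tube of $G[I]$ is compatible with every outer tube. Let $C$ be the set of vertices outside $I$ with a neighbour in $I$; it is a clique of $G/I$. The map $J\mapsto J-I$ is a bijection from the outer tubes to the tubes of $G/I$. Its inverse sends $L$ to $L\cup I$ if $L$ meets $C$, and to $L$ otherwise.

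Both maps preserve compatibility. For two tubes containing $I$, compatibility means being nested on either side, because both images meet the clique $C$. A tube separated from $I$ has the same neighbours in $G$ and in $G/I$, and contains no set that meets $C$.
\end{proof}

Let $x\in V$. An \emph{$x$-partition} of $G$ of \emph{length} $r$ is an ordered partition $D=(D_0,\dots,D_r)$ of $V$ into nonempty blocks such that $x\in D_0$ and each set $I_i=D_0\cup\dots\cup D_i$ is connected. Sending $D$ to $\{I_0,\dots,I_{r-1}\}$ gives a bijection onto the tubings that consist of $r$ tubes containing $x$. Write $\sigma_D$ for the corresponding face, and define
\[
\Gamma_r(G,x)=\sum_D\gamma(\sigma_D),
\]
summed over the $x$-partitions of length $r$. Thus $\Gamma_0(G,x)=\gamma(G)$.

The \emph{piece} of $D$ on the block $D_i$ is the graph obtained from $G[D_i]$ by joining every two vertices that both have a neighbour in an earlier block. For $i\ge1$ this is $G[I_i]/I_{i-1}$. Applying Lemma \ref{facet} to $I_{r-1},\dots,I_0$ in turn gives
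\begin{equation}\label{pieces}
\gamma(\sigma_D)=\prod_{i=0}^r\gamma(\text{the piece of $D$ on $D_i$}).
\end{equation}

\section{Gluing graphs at a vertex}

A \emph{Delannoy path} to $(j,k)$ is a lattice path from $(0,0)$ to $(j,k)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$. Equivalently, its points form a chain in $\{0,\dots,j\}\times\{0,\dots,k\}$ in which every value of each coordinate occurs. If a path $\pi$ has $\delta(\pi)$ diagonal steps, then it has $j+k-\delta(\pi)$ points other than the origin.

\begin{lemma}\label{count}
Let $P$ and $Q$ be simple polytopes of the same dimension, and let $U$ and $W$ be disjoint sets of facets of $P$. For a face $\sigma$ of $P$, let $j(\sigma)$ and $k(\sigma)$ be the numbers of members of $U$ and of $W$ that contain $\sigma$. Suppose that the faces of $Q$ correspond bijectively to the pairs $(\sigma,\pi)$, where $\pi$ is a Delannoy path to $(j(\sigma),k(\sigma))$, and that the face of $(\sigma,\pi)$ has dimension $\dim\sigma+\delta(\pi)$. Then
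\[
\gamma(Q)=\sum_{r\ge0}t^r\sum_{\tau\in\mathcal F_r}\gamma(\tau),
\]
where $\mathcal F_r$ is the set of nonempty intersections of $r$ members of $U$ with $r$ members of $W$, and $\mathcal F_0=\{P\}$.
\end{lemma}

\begin{proof}
A path to $(j,k)$ without diagonal steps is determined by its east--north corners. There are $\binom jr\binom kr$ such paths with $r$ of these corners, since the corners may use any $r$ abscissas in $\{1,\dots,j\}$ and any $r$ ordinates in $\{0,\dots,k-1\}$. Each Delannoy path arises exactly once by replacing some of the corners of such a path with diagonal steps. This gives the classical identity
\[
\sum_\pi t^{\delta(\pi)}=\sum_r\binom jr\binom kr(1+t)^r .
\]
As $P$ is simple, $\binom{j(\sigma)}r\binom{k(\sigma)}r$ is the number of $\tau\in\mathcal F_r$ containing $\sigma$. Multiplying by $t^{\dim\sigma}$ and summing over $\sigma$, we get $f(Q)=\sum_r(1+t)^r\sum_{\tau\in\mathcal F_r}f(\tau)$. Hence $h(Q)=\sum_rt^r\sum_{\tau\in\mathcal F_r}h(\tau)$, and the lemma follows because $\dim\tau=\dim Q-2r$.
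\end{proof}

\begin{thm}\label{glue}
Let $G$ be the union of connected graphs $X$ and $Y$ that have exactly one common vertex $x$. Then
\[
\gamma(G)=\sum_{r\ge0}t^r\,\Gamma_r(X,x)\,\Gamma_r(Y,x).
\]
\end{thm}

\begin{proof}
A tube of $G$ that misses $x$ is a tube of $X$ or of $Y$, and two such tubes on opposite sides are separated. The other tubes of $G$ are the sets $A\cup B\ne V(G)$, where $A$ and $B$ are connected sets of $X$ and $Y$ containing $x$. Two of these are compatible exactly when they are nested. A tube of $X$ that misses $x$ is compatible with $A\cup B$ exactly when it is contained in or separated from $A$, and similarly for $Y$.

So intersecting the members of a tubing $N$ of $G$ with $V(X)$, and discarding $\emptyset$ and $V(X)$, gives a tubing $N_X$ of $X$. Define $N_Y$ in the same way. Conversely, fix tubings $N_X$ and $N_Y$, and list their members that contain $x$, after the full vertex sets, as
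\[
V(X)=A_0\supsetneq A_1\supsetneq\dots\supsetneq A_j,\qquad
V(Y)=B_0\supsetneq B_1\supsetneq\dots\supsetneq B_k .
\]
A tubing $N$ gives this pair exactly when it consists of the members of $N_X$ and $N_Y$ that miss $x$, together with a chain of sets $A_a\cup B_b$ using every $a\ge1$ and every $b\ge1$. The indices $(a,b)$ of such a chain are the points other than the origin of a Delannoy path $\pi$ to $(j,k)$, and then $|N|=|N_X|+|N_Y|-\delta(\pi)$.

Now apply Lemma \ref{count} with $P=P_X\times P_Y$ and $Q=P_G$, where $U$ and $W$ are the facets given by the tubes containing $x$ in $X$ and in $Y$ respectively. The members of $\mathcal F_r$ are the products $\sigma_D\times\sigma_{D'}$, where $D$ and $D'$ are $x$-partitions of $X$ and $Y$ of length $r$.
\end{proof}

The following result is due to Volodin. The proof below repeats the count just made.

\begin{prop}\label{pos}
\cite{vol}. Every face $\sigma$ of a graph-associahedron $P_G$ satisfies $\gamma(\sigma)\ge0$.
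\end{prop}

\begin{proof}
We induct on the number of vertices of $G$, and then on the number of edges. Lemma \ref{facet} deals with proper faces, so let $\sigma=P_G$. If $G$ has at most two vertices then $\gamma(G)=1$. A larger tree is glued from two smaller trees, and Theorem \ref{glue} applies. Otherwise $G$ has an edge $uv$ such that $H=G-uv$ is connected. Let $U$ be the set of tubes of $H$ containing $u$ but not $v$, and $W$ the set of those containing $v$ but not $u$. It suffices to check the hypothesis of Lemma \ref{count} for $P=P_H$ and $Q=P_G$.

Call a tube of $H$ \emph{ordinary} if it is not in $U\cup W$. The ordinary tubes are tubes of $G$, and compatibility among them is the same in both graphs. The remaining tubes of $G$ are the nonempty sets $A\cup B$, where the \emph{parts} $A\in U\cup\{\emptyset\}$ and $B\in W\cup\{\emptyset\}$ are separated in $H$. Since $uv$ is an edge of $G$, two of these tubes are compatible exactly when they are nested. An ordinary tube $T$ is compatible with $A\cup B$ in $G$ exactly when it is compatible with each nonempty part in $H$. Indeed, if $u,v\in T$, both conditions say that $A\cup B\subseteq T$. If $u,v\notin T$, both say that $T$ lies in one part or is separated from both.

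So replacing each $A\cup B$ by its nonempty parts turns a tubing of $G$ into a tubing $N$ of $H$. Conversely, fix $N$, with members $A_1\subsetneq\dots\subsetneq A_j$ in $U$ and $B_1\subsetneq\dots\subsetneq B_k$ in $W$, and put $A_0=B_0=\emptyset$. For $a,b\ge1$ the tubes $A_a$ and $B_b$ are not nested, so they are separated in $H$. As before, a tubing of $G$ gives $N$ exactly when it consists of the ordinary members of $N$ and the sets $A_a\cup B_b$ for the points $(a,b)\neq(0,0)$ of a Delannoy path $\pi$ to $(j,k)$. It then has $|N|-\delta(\pi)$ members, as required.
\end{proof}

Theorem \ref{glue} and Proposition \ref{pos} combine to give the statement that we will use.

\begin{corol}\label{compare}
Let $x$ and $x'$ be vertices of a connected graph $X$ with $\Gamma_r(X,x')\le\Gamma_r(X,x)$ for all $r$. Let $G$ and $G'$ be obtained by identifying a fixed vertex of a connected graph $Y$ with $x$ and with $x'$ respectively. Then $\gamma(G')\le\gamma(G)$.
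\end{corol}

\section{Tree shifts}

Let $l$ be a leaf of a connected graph $G$, let $c$ be the closest vertex to $l$ of degree at least three, and let $c,c_1,\dots,c_k,l$ be the path between them, where $k\ge0$. Suppose that the vertices off this path are divided into nonempty sets $E$ and $F$ with no edge between $E$ and $F$. The \emph{tree shift} determined by these data replaces each edge $cv$ with $v\in F$ by the edge $lv$. The definition in \cite{ai} also asks that $G[F\cup\{c\}]$ be a tree, which we do not need.

\begin{thm}\label{shift}
If $G'$ is a tree shift of a connected graph $G$, then $\gamma(G')\le\gamma(G)$.
\end{thm}

\begin{proof}
The graphs $X=G-F$ and $Y=G[F\cup\{c\}]$ are connected. Attaching $Y$ to $X$ at $c$ gives $G$, and attaching it at $l$ gives $G'$. By Corollary \ref{compare} it is enough to show that $\Gamma_r(X,l)\le\Gamma_r(X,c)$. By \eqref{pieces} and Proposition \ref{pos}, this follows from an injection from $l$-partitions of $X$ to $c$-partitions of $X$ that preserves the blocks and their pieces.

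Given an $l$-partition $D=(D_0,\dots,D_r)$ with $c\in D_s$, reverse the blocks up to $D_s$:
\[
D^*=(D_s,D_{s-1},\dots,D_0,\,D_{s+1},\dots,D_r).
\]
This map is injective, since reversing the blocks of $D^*$ up to the one containing $l$ recovers $D$.

A connected set that contains $l$ but not $c$ is a final segment of the path $c_1,\dots,c_k,l$. So $D_0,\dots,D_{s-1}$ are consecutive segments of this path, starting from $l$. For $i\le s$, the set $D_s\cup\dots\cup D_i$ is obtained from the connected set $D_0\cup\dots\cup D_s$ by successively deleting leaves, so it is connected. Hence $D^*$ is a $c$-partition.

For $i\le s$, in either order, at most one vertex of $D_i$ has a neighbour in an earlier block, so the piece on $D_i$ is $X[D_i]$ in both $D$ and $D^*$. For $i>s$, the union of the blocks before $D_i$ is unchanged, and so is the piece on $D_i$.
\end{proof}

Conjecture \ref{conj} now follows by counting leaves, as in \cite{ai}.

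\begin{thm}\label{order}
For trees with $n$ vertices, write $T'\le T$ if a possibly empty sequence of tree shifts takes $T$ to $T'$. This is a partial order on isomorphism classes, with least element $\Path_n$ and greatest element $K_{1,n-1}$, and $T'\le T$ implies $\gamma(T')\le\gamma(T)$.
\end{thm}

\begin{proof}
A tree shift takes a tree to a tree with exactly one leaf fewer: $l$ ceases to be a leaf, $c$ keeps at least two neighbours, and no other degree changes. So the relation is a partial order.

A tree that is not a path admits a tree shift. To see this, choose any leaf $l$, let $c$ be the closest vertex of degree at least three, and let $F$ be a branch at $c$ not containing $l$. Repeated shifts therefore end at $\Path_n$.

A tree $T'$ that is not a star has an edge $cl$ with neither end a leaf. Reattaching to $c$ all the other neighbours of $l$ gives a tree of which $T'$ is a tree shift. Each such step adds a leaf, so repeating it ends at $K_{1,n-1}$.

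The last assertion is Theorem \ref{shift}.
\end{proof}

\section{Flossing moves}

Suppose that two leaves $l$ and $\hat l$ of a connected graph $G$ are joined by a path on which exactly one vertex $v$ has degree at least three, and that $\mathrm{dist}(l,v)\le\mathrm{dist}(\hat l,v)$. A \emph{flossing move}, in the generality of \cite{ai}, deletes the edge at $l$ and joins $l$ to $\hat l$.

\begin{thm}\label{floss}
If $G'$ is obtained from a connected graph $G$ by a flossing move, then $\gamma(G')\le\gamma(G)$.
\end{thm}

\begin{proof}
Let $X$ be the path from $l$ to $\hat l$, with vertices numbered $0,\dots,m$ from left to right. Then $v$ has a number $a$ with $1\le a\le m/2$. The graph $G$ is $X$ with a connected graph $Y$ attached at $a$, and $G'$ is isomorphic to $X$ with $Y$ attached at $a-1$. By Corollary \ref{compare} it is enough to show that $\Gamma_r(X,a-1)\le\Gamma_r(X,a)$.

Fix block sizes $d_0,\dots,d_r$ with sum $m+1$. For any vertex $p$, every piece of a $p$-partition of $X$ is a path. So by \eqref{pieces} each $p$-partition with these sizes contributes the same polynomial $\prod_i\gamma(\Path_{d_i})\ge0$. Such a partition is specified by how many vertices of each block lie to the left of $p$. The number of these partitions is therefore the coefficient of $z^p$ in
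\[
(1+z+\dots+z^{d_0-1})\prod_{i=1}^r(1+z+\dots+z^{d_i}).
\]
By repeated use of the familiar identity
\[
(1+\dots+z^{\alpha})(1+\dots+z^{\beta})=\sum_{i=0}^{\min(\alpha,\beta)}(z^i+\dots+z^{\alpha+\beta-i}),
\]
this product is a sum of polynomials of the form $z^i+\dots+z^{m-i}$. Since $a\le m/2$, each of these that contains $z^{a-1}$ also contains $z^a$. Summing over the block sizes completes the proof.
\end{proof}

\begin{example}
For $\Path_3$, the triple $(\Gamma_0,\Gamma_1,\Gamma_2)$ is $(1+t,2,1)$ at an end and $(1+t,3,2)$ at the middle vertex. Gluing two copies of $\Path_3$ gives all three trees with five vertices, and Theorem \ref{glue} yields
\begin{align*}
\text{middle to middle:}&\quad (1+t)^2+9t+4t^2=1+11t+5t^2,\\
\text{middle to end:}&\quad (1+t)^2+6t+2t^2=1+8t+3t^2,\\
\text{end to end:}&\quad (1+t)^2+4t+t^2=1+6t+2t^2.
\end{align*}
The first tree is $K_{1,4}$, the last is $\Path_5$, and each of the last two is a tree shift of the one above it.
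\end{example}

\begin{thebibliography}{99}

\bibitem{ai} N. Aisbett, \emph{Inequalities between gamma-polynomials of graph-associahedra}, Electron. J. Combin. \textbf{19}(2) (2012), \#P36; arXiv:1202.0038.

\bibitem{ath} C. A. Athanasiadis, \emph{Flag subdivisions and $\gamma$-vectors}, Pacific J. Math. \textbf{259} (2012), 257--278.

\bibitem{br} E. Babson and V. Reiner, \emph{Coxeter-like complexes}, Discrete Math. Theor. Comput. Sci. \textbf{6} (2004), 223--252.

\bibitem{bv} V. M. Buchstaber and V. D. Volodin, \emph{Upper and lower bound theorems for graph-associahedra}, arXiv:1005.1631.

\bibitem{cd} M. Carr and S. L. Devadoss, \emph{Coxeter complexes and graph-associahedra}, Topology Appl. \textbf{153} (2006), 2155--2168.

\bibitem{cs1} P. Csikv\'ari, \emph{On a poset of trees}, Combinatorica \textbf{30} (2010), 125--137.

\bibitem{cs2} P. Csikv\'ari, \emph{On a poset of trees II}, J. Graph Theory \textbf{74} (2013), 81--103.

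\bibitem{po} A. Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009), no. 6, 1026--1106.

\bibitem{prw} A. Postnikov, V. Reiner and L. Williams, \emph{Faces of generalized permutohedra}, Doc. Math. \textbf{13} (2008), 207--273.

\bibitem{st} R. P. Stanley, \emph{Subdivisions and local $h$-vectors}, J. Amer. Math. Soc. \textbf{5} (1992), 805--851.

\bibitem{vol} V. D. Volodin, \emph{Cubical realizations of flag nestohedra and proof of Gal's conjecture for them}, Russian Math. Surveys \textbf{65} (2010), 188--190.

\end{thebibliography}

\end{document}
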